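\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}

\title{\bf Continuous weak solutions to distributed order time-fractional diffusion equations with measurable coefficients}
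\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study diffusion equations and systems with a distributed order time derivative. The weight is an arbitrary finite measure, and the coefficients are merely bounded and measurable in space and time. We prove that the weak solution is continuous in $L^2$ up to the initial time, under an optimal integrability condition on the source, and we estimate its modulus of continuity with constants independent of the weight. The same method yields maximal regularity, estimates of Nash, Krylov--Safonov and Aronson type, and the optimal decay rate in the whole space.
\end{abstract}

\section{Introduction}

Ultraslow diffusion is commonly modelled by replacing the time derivative in the heat equation with an average of Caputo derivatives over their order, see \cite{K08,MNV}. This article deals with the resulting distributed order (DO) model in a medium which varies roughly in both space and time. The initial-boundary value problem (IBVP) under study is
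\begin{equation}\label{ibvp}
\left\{
\begin{alignedat}{2}
&\D_t^{(\mu)}u+\A(t)u=F&\quad&\mbox{in }Q:=\Om\times(0,T),\\
&u(\cdot,0)=u_0&&\mbox{in }\Om,\\
&u=0&&\mbox{on }\pa\Om\times(0,T).
\end{alignedat}\right.
\end{equation}
Here $\Om$ is any nonempty open subset of $\R^d$, $d\ge1$, and
$$
\A(t)\vp:=-\sum_{i,j=1}^d\pa_{x_i}\big(a_{ij}(x,t)\pa_{x_j}\vp\big)+\sum_{j=1}^db_j(x,t)\pa_{x_j}\vp+q(x,t)\vp .
$$
The DO derivative is $\D_t^{(\mu)}:=\int\pa_t^\al\,\mu(\mathrm d\al)$, where $\pa^\al_t$ is the Caputo derivative and $\mu$ is a nonzero, finite, non-negative Borel measure on $(0,1]$.

Li, Kian and Soccorsi \cite{LKS} treated \eqref{ibvp} by the Laplace transform. They take $\Om$ bounded and $C^{1,1}$, and $\A$ scalar, self-adjoint and independent of time, with $C^1$ leading coefficients. Their weight has a bounded density, bounded away from zero on some interval. Their main theorem gives, for $u_0\in L^2(\Om)$ and $F\in L^\infty(0,T;L^2(\Om))$, a unique weak solution in $C((0,T];L^2(\Om))$, which is also continuous at $t=0$ if $u_0=0$.

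Time-dependent measurable coefficients are within reach of the variational method of Zacher \cite{Z09}, but this method gives less regularity in time. For integrable weights, Kubica and Ryszewska \cite{KR} obtain a solution in $L^2(0,T;H_0^1(\Om))$, which is continuous in $H^{-1}(\Om)$ when $\mu$ charges $(1/2,1)$. They reach continuity in $L^2(\Om)$ when, in addition, $a_{ij}$ is Lipschitz in $x$ and $u_0\in H^1_0(\Om)$. For real scalar equations, interior H\"older continuity of bounded solutions is due to Zacher \cite{Z13} for a single order, and to Kubica, Ryszewska and Zacher \cite{KRZ1,KRZ2} for DO and other kernels. This De Giorgi--Nash--Moser theory does not extend to systems or to complex coefficients.

Our aim is to obtain the conclusion of \cite{LKS}, in a stronger form, in the full generality of the variational method. No embedding theorem can do this: for $\mu=\delta_\al$ with $\al<1$, the energy space is not even contained in $L^\infty(0,T;L^2(\Om))$. Instead, we write the solution as an average of solutions to \emph{classical} parabolic problems whose coefficients have been rearranged in time. Measurability and ellipticity survive such a rearrangement, so the classical estimates can be averaged.

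\subsection{Settings}

Fix $T\in(0,\infty)$ and $n\ge1$. Put $H:=L^2(\Om;\C^n)$, with norm $\|\cdot\|$, and $V:=H^1_0(\Om;\C^n)$. We regard $\A(t)$ as a bounded operator $A(t):V\to V'$. Our standing assumption is that $t\mapsto\langle A(t)\vp,\psi\rangle$ is Borel and
\begin{equation}\label{gard}
|\langle A(t)\vp,\psi\rangle|\le C_0\|\vp\|_V\|\psi\|_V,\qquad
\re\langle A(t)\vp,\vp\rangle\ge c_0\|\vp\|_V^2-\om\|\vp\|^2
\end{equation}
for all $t\in(0,T]$ and $\vp,\psi\in V$, where $c_0,C_0>0$ and $\om\ge0$. This holds for bounded measurable complex matrix coefficients with a uniformly elliptic leading part, and it holds in the setting of \cite{LKS}.

To the weight we attach
$$
\phi(s):=\int s^\al\mu(\mathrm d\al),\qquad \La(t):=\frac1{\phi(1/t)},\qquad \al_\mu:=\sup\operatorname{supp}\mu,
$$
and the measure on $[0,\infty)$
$$
k(\mathrm dt):=\mu(\{1\})\delta_0(\mathrm dt)+\Big(\int_{(0,1)}\frac{t^{-\al}}{\Gamma(1-\al)}\mu(\mathrm d\al)\Big)\mathrm dt,
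$$
whose Laplace transform is $\phi(s)/s$. The function $\La$ is the natural time scale of the equation; it equals $t^\al$ when $\mu=\delta_\al$. By Lemma \ref{lem-phi} below, $1/\phi$ is the Laplace transform of a non-negative, non-increasing function $\ell$. Thus $k*\ell=1$ a.e., where $*$ is convolution on the half-line.

\subsection{Weak solution}

Since $\D^{(\mu)}_tu=\pa_t\big(k*(u-u_0)\big)$, we follow \cite{KR,Z09} and use the integrated form of the equation.

\begin{defi}
Let $u_0\in H$ and $F\in L^1(0,T;H)$. A weak solution to \eqref{ibvp} is a function $u\in L^2(0,T;V)$ such that
\begin{equation}\label{weak}
k*(u-u_0)=1*(F-Au)\quad\mbox{in }V',\mbox{ a.e. in }(0,T).
\end{equation}
\end{defi}

Convolving with $\ell$ and differentiating in one direction, and convolving with $k$ in the other, we see that \eqref{weak} is equivalent to
\begin{equation}\label{volt}
u=u_0+\ell*(F-Au).
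\end{equation}
At the end of Section \ref{sec-rep} we check that this notion agrees with the one in \cite{LKS}.

\subsection{Main results}

Our first and main statement is the following, in which $1/p+1/p'=1$.

\begin{thm}\label{thm-main}
Assume \eqref{gard}. Let $p\in[1,\infty]$ satisfy $\ell\in L^{p'}(0,T)$, which is the case whenever $p>1/\al_\mu$. Then, for all $u_0\in H$ and $F\in L^p(0,T;H)$, the IBVP \eqref{ibvp} has a unique weak solution. It belongs to $C([0,T];H)$ and satisfies $u(0)=u_0$ and
\begin{equation}\label{est-main}
\|u\|_{C([0,T];H)}+\|u\|_{L^2(0,T;V)}\le C\big(\|u_0\|+\|F\|_{L^p(0,T;H)}\big),
\end{equation}
where $C$ depends only on $c_0,\om,\mu,p$ and $T$. If $p>1/\al_\mu$, then $u:[t_0,T]\to H$ is H\"older continuous for every $t_0\in(0,T)$.

The condition $\ell\in L^{p'}(0,T)$ is necessary: if $\Om$ is bounded, $\A=-\Delta$, $u_0=0$, and every $F\in L^p(0,T;H)$ yields a weak solution in $L^\infty(0,T;H)$, then $\ell\in L^{p'}(0,T)$.
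\end{thm}

For coercive operators the modulus of continuity is explicit, and neither the exponent nor the constant depends on the weight. Fix $m\ge0$, put $[\vp]^2:=\|\nabla\vp\|^2+m\|\vp\|^2$, and consider the condition
\begin{equation}\label{coer}
|\langle A(t)\vp,\psi\rangle|\le C_a[\vp][\psi],\qquad\re\langle A(t)\vp,\vp\rangle\ge c_a[\vp]^2,
\end{equation}
where $0<c_a\le C_a$. It implies \eqref{gard}, and it holds with $m=0$ in the setting of \cite{LKS}. Functions on $\Om$ are extended by zero to $\R^d$.

\begin{thm}\label{thm-mod}
Assume \eqref{coer} and put $\theta:=(c_a/C_a)^2$. Let $u_0\in H$ and $F\in L^\infty(0,T;H)$. Then, for $0<h\le t\le T$ and $y\in\R^d$,
\begin{multline*}
\|u(t)-u(t-h)\|+\|u(\cdot+y,t)-u(\cdot,t)\|_{L^2(\R^d)}\\
\le C\Big(\frac{\La(h)+|y|^2/c_a}{\La(t)}\Big)^{\theta/2}\big(\|u_0\|+\La(t)\|F\|_{L^\infty(0,t;H)}\big),
\end{multline*}
where $C$ depends only on $C_a/c_a$. In particular, $u(t)\in H^s(\R^d)$ for all $s<\theta$ and every $t\in(0,T]$.
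\end{thm}

The next result requires two definitions. A \emph{time change} is a Borel map $\rho:(0,Z]\to(0,T]$, where $Z>0$ is arbitrary. It gives rise to the classical problem
\begin{equation}\label{class}
v'(\si)+A(\rho(\si))v(\si)=f(\si)\quad\mbox{in }(0,Z),\qquad v(0)=\psi .
\end{equation}
A \emph{gauge} is a map $N:H\to[0,\infty]$ of the form $N(\psi)=\sup_{\vp\in\mathcal F}|\langle\psi,\vp\rangle|$ for some $\mathcal F\subset H$. By duality, the Lebesgue, Sobolev and H\"older (semi)norms used below are gauges. A gauge is lower semicontinuous, and it satisfies the triangle inequality for $H$-valued Bochner integrals.

\begin{thm}\label{thm-max}
Assume \eqref{gard}. Let $N_1,N_2$ be gauges, $p\in[1,\infty]$ and $K>0$. Suppose that, for every time change and every $f\in L^\infty(0,Z;H)$, the solution to \eqref{class} with $\psi=0$ satisfies
$$\|N_1(v)\|_{L^p(0,Z)}\le K\|N_2(f)\|_{L^p(0,Z)}.$$
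Then, for every $\mu$ and every $F\in L^\infty(0,T;H)$, the weak solution to \eqref{ibvp} with $u_0=0$ satisfies, with the same constant,
$$\|N_1(u)\|_{L^p(0,T)}\le K\|N_2(F)\|_{L^p(0,T)}.$$
\end{thm}

In the two remaining statements $n=1$, all functions are real-valued, and $a=(a_{ij})$ is a measurable symmetric matrix with
\begin{equation}\label{real}
c_a|\xi|^2\le a(x,t)\xi\cdot\xi\le C_a|\xi|^2,\qquad\xi\in\R^d .
\end{equation}

\begin{cor}\label{cor-max}
Assume \eqref{real} and $b_j=0$. Let $u_0=0$ and $F\in L^\infty(0,T;H)$. The following estimates hold with $C$ independent of $\mu$, $T$ and $F$.
\begin{enumerate}[(a)]
\item If $\Om$ is a bounded $C^{1,1}$ domain, $\nabla_xa$ and $q\ge0$ are bounded, and $p\in(1,\infty)$, then
$$\|\D_t^{(\mu)}u\|_{L^p(Q)}+\|u\|_{L^p(0,T;W^{2,p}(\Om))}\le C\|F\|_{L^p(Q)}.$$
\item If $\Om=\R^d$, $a=a(t)$ and $q=0$, then
$$\|N(\nabla^2u)\|_{L^p(0,T)}\le C\|N(F)\|_{L^p(0,T)}.$$
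Here $N$ is either the norm of $L^r(\R^d)$, with $p,r\in(1,\infty)$, or the H\"older seminorm of order $\gamma\in(0,1)$, with $p\in(1,\infty]$.
\end{enumerate}
\end{cor}

We close the list with pointwise estimates in the whole space.

\begin{thm}\label{thm-pt}
Let $\Om=\R^d$, assume \eqref{real}, and let $u_0\in H$ and $F\in L^\infty(0,T;H)$. There are $\be\in(0,1/2]$ and $C\ge1$, depending only on $d$, $c_a$ and $C_a$, with the following properties.
\begin{enumerate}[(a)]
\item Let $\A=-\operatorname{div}(a\nabla\,\cdot)$, or let $\A=-\sum a_{ij}\pa_{x_i}\pa_{x_j}$ with $\nabla_xa$ bounded. If $u_0$ and $F$ are bounded, then for $0<h\le t\le T$ and $y\in\R^d$,
$$
\|u(\cdot+y,t)-u(\cdot,t-h)\|_{L^\infty}\le C\Big(\frac{|y|^2+\La(h)}{\La(t)}\Big)^{\be}\big(\|u_0\|_{L^\infty}+\La(t)\|F\|_{L^\infty(Q)}\big).
$$
\item Let $\A=-\operatorname{div}(a\nabla\,\cdot)$, and let $u^\kappa$ be the solution with the same data for the operator $-\kappa\Delta$. If $u_0\ge0$ and $F\ge0$, then
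$$C^{-1}u^{1/C}\le u\le Cu^{C}.$$
\item Let $\A=-\operatorname{div}(a\nabla\,\cdot)$, $F=0$ and $u_0\in L^1(\R^d)\cap H$. If $d\ne4$, then
$$\|u(t)\|\le C\La(t)^{-\min(1,d/4)}\big(\|u_0\|_{L^1}+\|u_0\|\big),\qquad t\in(0,T].$$
For $d=4$ the same bound holds with an extra factor $\log(2+\La(t))$.
\end{enumerate}
\end{thm}

The bound on $\nabla_xa$ in (a) serves only to define the solution. It does not enter the constants, so (a) contains an a priori estimate of Krylov--Safonov type.

\subsection{Generalization of the results}

The case $T=\infty$ follows from uniqueness by exhaustion. An atom of $\mu$ at $\al=0$ contributes a multiple of $u-u_0$, which can be absorbed into $\A$ and $F$.

Except in the assertions involving $\al_\mu$, the special form of $\phi$ is never used. All other results hold, with the same proofs, for any unbounded complete Bernstein function $\phi$ with $\phi(0+)=0$, when $k$ is the measure with Laplace transform $\phi(s)/s$. An example is $\phi(s)=\log(1+s)$. Its kernel $\ell$ lies in no $L^r(0,1)$ with $r>1$, so it is excluded from \cite{KRZ2}.

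\subsection{Brief comments and outline}

Existence and uniqueness in $L^2(0,T;V)$ are essentially those of \cite{KR,Z09}. The contribution of Theorem \ref{thm-main} is the regularity in time. For real scalar equations, continuity at positive times could be extracted from \cite{KRZ1,KRZ2} for the kernels considered there. We know of no earlier result of this kind for systems with measurable coefficients, nor of estimates uniform in $\mu$ such as Theorem \ref{thm-mod}.

For $\mu=\delta_\al$, $L^p$ estimates with coefficients measurable in time are due to Dong and Kim \cite{DK19}, and partial Schauder estimates to Choi and Ryu \cite{CR}. Corollary \ref{cor-max} gives estimates of both kinds for all $\mu$; the case $p=2$ of (a) is in \cite{KR} for integrable weights, with a constant depending on $\mu$. The corollary does not cover the weakest spatial hypotheses of \cite{DK19,CR}, nor the Muckenhoupt weights of \cite{CR}. Likewise, Theorem \ref{thm-pt}(a) is a global estimate and does not replace the local results of \cite{KRZ1,KRZ2}. Its nondivergence case appears to be new even for $\mu=\delta_\al$; Allen \cite{Al} treats operators that are nonlocal in space.

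Two-sided kernel bounds are known for autonomous equations \cite{CKKW}. For $\mu=\delta_\al$ and measurable $a(x,t)$, Kemppainen, Siljander, Vergara and Zacher \cite{KSVZ} proved the $L^2$ decay rate $t^{-\al d/(d+4)}$ and asked whether it is optimal. Theorem \ref{thm-pt}(c) shows that, for bounded symmetric coefficients, it is not. For $d\ne4$ one gets the rate $t^{-\al\min(1,d/4)}$, which they proved to be optimal for the Laplacian.

The representation we use is the chronological Feynman--Kac formula of Kolokoltsov \cite{Ko}, obtained there for families of semigroup generators under additional hypotheses. For autonomous equations it reduces to subordination, see \cite{MNV}. We establish it under \eqref{gard} alone and use it to transfer estimates. Averaging parabolic estimates over a jump process, without loss in the constants, is an idea used in a different context by Krylov and Priola \cite{KP}.

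Section \ref{sec-rep} contains the representation formula and the proof of uniqueness. Theorems \ref{thm-main} and \ref{thm-mod} are proved in Section \ref{sec-cont}. Section \ref{sec-max} is devoted to Theorem \ref{thm-max} and Corollary \ref{cor-max}, and Section \ref{sec-pt} to Theorem \ref{thm-pt}.

\section{Representation of the solution}\label{sec-rep}

\subsection{Two auxiliary results on $\phi$}

We use the following facts from \cite[Chapters 5--7]{SSV}. A positive mixture of the powers $s^\al$, $0<\al\le1$, is a complete Bernstein function. The reciprocal of a nonzero complete Bernstein function has the form $b+\int_{[0,\infty)}(s+r)^{-1}\nu(\mathrm dr)$, with $b\ge0$ and $\nu$ a non-negative measure. Finally, since $\phi(0+)=0$, there is a subordinator $(S_\si)_{\si\ge0}$ with
$$\E\,\e^{-zS_\si}=\e^{-\si\phi(z)},\qquad\re z>0 .$$
We realize $S$ on the space of non-decreasing right-continuous paths that start at $0$ and tend to infinity. For each $\si\ge0$, the shifted path $S^\si:=(S_{\si+r}-S_\si)_{r\ge0}$ is independent of $S_\si$ and has the law of $S$.

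\begin{lem}\label{lem-phi}
\begin{enumerate}[(a)]
\item For each $\la\ge0$ there is a non-negative, non-increasing function $\ell_\la$ on $(0,\infty)$ with Laplace transform $1/(\la+\phi)$, and
\begin{equation}\label{pot}
\int_0^\infty\e^{-\la\si}\Pb(S_\si\in\mathrm dr)\dd\si=\ell_\la(r)\dd r .
\end{equation}
In particular $\ell_\la\le\ell:=\ell_0$ a.e., and $\la\ell_\la$ is a probability density if $\la>0$.
\item $\La$ is increasing, $\La(0+)=0$, $\La(t)/t$ is non-increasing, and $\int_0^t\ell\le\e\La(t)$.
\item $\re\phi(s+\mathrm i\xi)\ge\phi(s)$ for $s>0$ and $\xi\in\R$.
\item If $0<\al<\al_\mu$, then $\La(t)\le Ct^\al$ on $(0,T]$. If $p>1/\al_\mu$, then $\ell\in L^{p'}(0,T)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply the above representation to $1/(\la+\phi)$. Here $b=0$, because $\phi$ is unbounded. Put $\ell_\la(t):=\int\e^{-rt}\nu(\mathrm dr)$. Both sides of \eqref{pot} then have Laplace transform $1/(\la+\phi)$.

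(b) The function $\phi$ is increasing, concave and unbounded, with $\phi(0+)=0$, which gives the first three claims. Moreover $\int_0^t\ell\le\e\int_0^\infty\e^{-r/t}\ell(r)\dd r=\e\La(t)$.

(c) This follows from $|\E\,\e^{-(s+\mathrm i\xi)S_1}|\le\E\,\e^{-sS_1}$.

(d) For $t\le1$ we have $\phi(1/t)\ge\mu([\al,1])\,t^{-\al}$, which gives the first claim. Hence $\ell(t)\le\e\La(t)/t\le Ct^{\al-1}$, and it suffices to take $\al\in(1/p,\al_\mu)$.
\end{proof}

For $t\in\R$ let $\zeta_t:=\inf\{\si\ge0;\ S_\si\ge t\}$. By right-continuity, $\si<\zeta_t$ if and only if $S_\si<t$.

\begin{lem}\label{lem-zeta}
For $t>0$, all exponential moments of $\zeta_t$ are finite, and
\begin{equation}\label{zeta1}
\E\,\zeta_t\le\e\La(t),\qquad\Pb(\zeta_t\le\si)=\Pb(S_\si\ge t)\le\frac{2\si}{\La(t)} .
\end{equation}
Moreover, for every non-increasing function $g\ge0$,
\begin{equation}\label{zeta2}
\E\,g(\zeta_t)\le\frac2{\La(t)}\int_0^{\La(t)/2}g(\si)\dd\si .
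\end{equation}
\end{lem}

\begin{proof}
We have $\Pb(\zeta_t>\si)=\Pb(S_\si<t)\le\e^{st-\si\phi(s)}$ for all $s>0$, and $\phi$ is unbounded. This proves the first claim. By \eqref{pot}, $\E\,\zeta_t=\int_0^t\ell\le\e\La(t)$. Next,
$$(1-\e^{-1})\,\Pb(S_\si\ge t)\le\E\big(1-\e^{-S_\si/t}\big)\le\si\phi(1/t).$$
So $\zeta_t$ stochastically dominates the uniform law on $(0,\La(t)/2)$, which is \eqref{zeta2}.
\end{proof}

\subsection{A representation formula}

We recall Lions' theorem \cite[Chapter XVIII]{DL}. Under \eqref{gard}, for $\psi\in H$ and $f\in L^2(0,Z;H)$, problem \eqref{class} has a unique solution $v\in L^2(0,Z;V)\cap H^1(0,Z;V')$. It lies in $C([0,Z];H)$, and $\frac{\mathrm d}{\mathrm d\si}\|v\|^2=2\re\langle v',v\rangle$. If $U(\si,\si')$ denotes the associated evolution operator, then
\begin{equation}\label{duh}
v(\si)=U(\si,0)\psi+\int_0^\si U(\si,\si')f(\si')\dd\si' .
\end{equation}

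Let $u_0\in H$ and let $F:(0,T]\to H$ be bounded and Borel. Given $t\in(0,T]$ and a path $S$, let $v$ solve \eqref{class} with
\begin{equation}\label{choice}
Z=\zeta_t,\qquad\rho(\si)=t-S_{\zeta_t-\si}\in(0,t],\qquad\psi=u_0,\qquad f=F\circ\rho .
\end{equation}
Put $W_t(\si):=v\big((\zeta_t-\si)_+\big)$ for $\si\ge0$, and $W_t:=u_0$ for $t\le0$. Equivalently,
\begin{equation}\label{back}
W_t(\si)=u_0+\int_\si^\infty\mathbf 1_{\{S_r<t\}}\big(F(t-S_r)-A(t-S_r)W_t(r)\big)\dd r .
\end{equation}

The map $(t,\si,S)\mapsto W_t(\si)\in H$ is measurable. Indeed, the Galerkin approximations of \eqref{back} are pointwise limits of Picard iterates, and these are measurable by Fubini's theorem. The approximations converge to $W_t(\si)$ weakly in $H$ for each $(t,\si,S)$, and $H$ is separable.

Uniqueness in \eqref{back} gives the flow property
\begin{equation}\label{flow}
W_t(\si;S)=W_{t-S_\si}(0;S^\si).
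\end{equation}
Combining \eqref{flow} with the independence of $S_\si$ and $S^\si$, and then with \eqref{pot}, we obtain for every Borel function $G\ge0$ on $(0,T]\times H$ and every $t\in(0,T]$,
\begin{equation}\label{key}
\E\int_0^{\zeta_t}G\big(t-S_\si,W_t(\si)\big)\dd\si=\int_0^t\ell(t-\tau)\,\E\,G\big(\tau,W_\tau(0)\big)\dd\tau .
\end{equation}
This extends to complex $G$ when it is finite for $|G|$. It also shows that, almost surely, $t-S_\si$ avoids a given null set for a.e. $\si<\zeta_t$. So the choice of a representative of $F\in L^\infty(0,T;H)$ is immaterial.

\begin{prop}\label{prop-rep}
Assume \eqref{gard}, and let $u_0\in H$ and $F\in L^\infty(0,T;H)$. Then
\begin{equation}\label{rep}
u(t):=\E\,W_t(0)=\E\,v(\zeta_t)
\end{equation}
is a weak solution to \eqref{ibvp}, and it satisfies \eqref{volt} at every $t\in(0,T]$. With $B:=\sup_{(0,T]}\ell*\|F\|$, we have
\begin{equation}\label{apriori}
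\sup_{[0,T]}\|u\|+\|u\|_{L^2(0,T;V)}\le C(\|u_0\|+B),
\end{equation}
where $C$ depends only on $c_0,\om,\mu$ and $T$.
\end{prop}

\begin{proof}
\emph{Step 1: the estimate.} Set $\|\psi\|_V:=\infty$ for $\psi\in H\setminus V$, and
$$m_0(t):=\E\|W_t(0)\|^2,\qquad m_1(t):=\E\|W_t(0)\|_V^2 .$$
The energy identity and \eqref{gard} give
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm d\si}\|v\|^2+2c_0\|v\|_V^2\le2\om\|v\|^2+2\|f\|\|v\| .
\end{equation}
Hence $\|W_t(0)\|\le\e^{\om\zeta_T}(\|u_0\|+\zeta_T\sup\|F\|)$, and $m_0$ is bounded by Lemma \ref{lem-zeta}. Integrate \eqref{energy} over $(0,\zeta_t)$, take expectations and use \eqref{key}:
\begin{equation}\label{m0m1}
m_0+2c_0\,\ell*m_1\le\|u_0\|^2+2\om\,\ell*m_0+2\,\ell*\big(\|F\|\sqrt{m_0}\big)\quad\mbox{on }(0,T].
\end{equation}
Choose $s\ge0$ with $\phi(s)\ge4\om$, and put $M:=\sup_{(0,T]}\e^{-st}m_0(t)<\infty$. Then \eqref{m0m1} gives $M\le\|u_0\|^2+M/2+2B\sqrt M$, so $M\le4\|u_0\|^2+16B^2$. Returning to \eqref{m0m1}, we get
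$$m_0+\ell*m_1\le C(\|u_0\|+B)^2\quad\mbox{on }(0,T].$$
Since $k\ge0$ and $k*\ell=1$, it follows that $\int_0^Tm_1\le k([0,T])\sup\ell*m_1$. By Jensen's inequality, $\|u\|^2\le m_0$ and $\|u\|_V^2\le m_1$. This proves \eqref{apriori}.

\emph{Step 2: the equation.} For a.e. $\tau$ we have $m_1(\tau)<\infty$. For such $\tau$, the random variable $W_\tau(0)$ is integrable in $V$, and $\E\,A(\tau)W_\tau(0)=A(\tau)u(\tau)$. Fix $\vp\in V$. Put $G(\tau,\psi):=\langle F(\tau)-A(\tau)\psi,\vp\rangle$ for $\psi\in V$, and $G:=0$ otherwise. Since $\ell*m_1$ is finite, \eqref{key} applies to $G$. Together with \eqref{back} at $\si=0$, it gives
$$\langle u(t)-u_0,\vp\rangle=\int_0^t\ell(t-\tau)\langle F(\tau)-A(\tau)u(\tau),\vp\rangle\dd\tau,\qquad t\in(0,T],$$
which is \eqref{volt}.
\end{proof}

\subsection{Uniqueness}

The following argument is the standard one for kernels of positive type.

\begin{lem}\label{lem-uniq}
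Under \eqref{gard}, the IBVP \eqref{ibvp} has at most one weak solution.
\end{lem}

\begin{proof}
Let $u$ be a weak solution with zero data. Then $u=\ell*g$ on $(0,T)$, where $g:=-Au$ on $(0,T)$ and $g:=0$ on $[T,\infty)$. Let $J_j:=(I-\Delta/j)^{-1}:V'\to V$, with $\Delta$ the Dirichlet Laplacian. As $j\to\infty$, $J_j\to I$ strongly both in $V$ and in $V'$.

Put $g_j:=J_jg\in L^2(0,\infty;H)$ and $u_j:=\ell*g_j$, so that $u_j=J_ju$ on $(0,T)$. The Laplace transforms satisfy $\widehat{g_j}=\phi\,\widehat{u_j}$. By Plancherel's theorem and Lemma \ref{lem-phi}(c), for $s>0$,
$$\re\int_0^T\e^{-2st}\langle g_j,u_j\rangle\dd t\ge\phi(s)\int_0^\infty\e^{-2st}\|u_j\|^2\dd t\ge\phi(s)\int_0^T\e^{-2st}\|J_ju\|^2\dd t .$$
Letting $j\to\infty$ and using \eqref{gard}, we find $(\phi(s)-\om)\int_0^T\e^{-2st}\|u\|^2\dd t\le0$. Taking $s$ large gives $u=0$.
\end{proof}

For $F\in L^\infty(0,T;H)$ we always use the representative \eqref{rep} of the weak solution. It is the one for which \eqref{volt} holds at every $t$.

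In the setting of \cite{LKS} we may take $\om=0$, and hence $s=0$ in Step 1 above. Let $F$ have polynomial growth on $(0,\infty)$, after extension by zero if $T<\infty$. Step 1 then shows that $\|u\|_{L^2(0,t;V)}$ grows polynomially in $t$. The Laplace transform of \eqref{weak} reads $(A+\phi(s))\widehat u=s^{-1}\phi(s)u_0+\widehat F$, which is the equation defining weak solutions in \cite{LKS}.

\section{Continuity in time: proof of Theorems \ref{thm-main} and \ref{thm-mod}}\label{sec-cont}

\subsection{An estimate for equations of order one}

Solutions to classical non-autonomous equations are known to be H\"older continuous in $H$, see \cite{ABES,DER}. We need a scale-invariant version with an explicit exponent. It follows from an argument in the spirit of Widman's hole filling \cite{W}.

\begin{lem}\label{lem-class}
Assume \eqref{coer}, and put $K:=4C_a/c_a$. Let $v$ solve \eqref{class} with $f=0$, for any time change. Then, for $0<r\le\si\le Z$ and $y\in\R^d$, we have $\|v(\si)\|\le\|\psi\|$ and
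\begin{align*}
\|v(\si)-v(\si-r)\|&\le K\Big(\frac r\si\Big)^{\theta/2}\|\psi\|,\\
\|v(\cdot+y,\si)-v(\cdot,\si)\|_{L^2(\R^d)}&\le K\Big(\frac{|y|^2}{c_a\si}\Big)^{\theta/2}\|\psi\| .
\end{align*}
\end{lem}

\begin{proof}
The energy identity gives $\|v(\si)\|^2+2c_a\int_0^\si[v]^2\le\|\psi\|^2$. For $\vp\in V$ it also gives
$$\frac{\mathrm d}{\mathrm d\si}\|v-\vp\|^2\le-2c_a[v]^2+2C_a[v][\vp]\le-c_a[v]^2+\frac{C_a^2}{c_a}[\vp]^2 .$$
Hence, for $0\le\si_0\le\si_1\le Z$,
\begin{equation}\label{cacc}
\|v(\si_1)-\vp\|^2+c_a\int_{\si_0}^{\si_1}[v]^2\le\|v(\si_0)-\vp\|^2+\frac{C_a^2}{c_a}(\si_1-\si_0)[\vp]^2 .
\end{equation}

Fix $\si$ and put $I(r):=\int_{\si-r}^\si[v]^2$. For a.e. $r$ we may take $\si_0=\si-r$, $\si_1=\si$ and $\vp=v(\si-r)$ in \eqref{cacc}. This yields $\theta I(r)\le rI'(r)$. So $r^{-\theta}I(r)$ is non-decreasing, and
$$I(r)\le\Big(\frac r\si\Big)^\theta\frac{\|\psi\|^2}{2c_a},\qquad0<r\le\si .$$

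Let $r\le\si/2$. There is $r_*\in(r,2r)$ such that $\vp:=v(\si-r_*)$ lies in $V$ and $r[\vp]^2\le I(2r)$. Using \eqref{cacc} with $\si_0=\si-r_*$, we get
$$c_ar[\vp]^2\le\Big(\frac r\si\Big)^\theta\|\psi\|^2,\qquad
\sup_{\si-r\le\si_1\le\si}\|v(\si_1)-\vp\|^2\le\frac{2C_a^2}{c_a^2}\Big(\frac r\si\Big)^\theta\|\psi\|^2 .$$
The first claimed estimate follows from the triangle inequality. For the second, take $r=|y|^2/c_a$ and bound its left-hand side by $2\|v(\si)-\vp\|+|y|[\vp]$. If $r>\si/2$, both estimates follow from $\sup\|v\|\le\|\psi\|$.
\end{proof}

\subsection{Averaging moduli of continuity}

The next statement is formulated for a general gauge, since we shall apply it in both $L^2$ and $L^\infty$.

\begin{prop}\label{prop-avg}
Assume \eqref{gard}. Let $N$ and $N'$ be gauges, $\be\in(0,1/2]$, $K\ge1$ and $K'>0$. Suppose that, for every time change and every $\psi\in H$ with $N(\psi)<\infty$, the solution to \eqref{class} with $f=0$ satisfies, for $0<r\le\si\le Z$,
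\begin{equation}\label{hyp}
\begin{gathered}
N(v(\si))\le N(\psi),\qquad N\big(v(\si)-v(\si-r)\big)\le K(r/\si)^\be N(\psi),\\
N'(v(\si))\le K'\si^{-\be}N(\psi).
\end{gathered}
\end{equation}
Let $u$ be given by \eqref{rep}, and let $0<h\le t\le T$. Put $b:=\|N(F)\|_{L^\infty(0,t)}$ and $D:=N(u_0)+\La(t)b$. Then, with an absolute constant $C$,
\begin{equation}\label{concl}
N\big(u(t)-u(t-h)\big)\le CK\Big(\frac{\La(h)}{\La(t)}\Big)^\be D,\qquad N'(u(t))\le CK'\La(t)^{-\be}D .
\end{equation}
\end{prop}

\begin{proof}
We may assume $D<\infty$. Recall that $u=u_0$ on $(-\infty,0]$. A translate of a time change is a time change, so \eqref{hyp} applies to $U(\cdot,\si')$ for every $\si'$.

\emph{Step 1: bounds at a fixed time.} By \eqref{duh} and \eqref{zeta1},
\begin{equation}\label{bdd}
N(u(\tau))\le N(u_0)+b\,\E\,\zeta_\tau\le\e D,\qquad\tau\le t .
\end{equation}
For $\tau\in(0,t]$, \eqref{zeta2} gives $\E\,\zeta_\tau^{-\be}\le3\La(\tau)^{-\be}$, and Jensen's inequality gives $\E\,\zeta_\tau^{1-\be}\le(\e\La(\tau))^{1-\be}$. So the random variable
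$$X_\tau:=\zeta_\tau^{-\be}N(u_0)+b\int_0^{\zeta_\tau}(\zeta_\tau-\si')^{-\be}\dd\si'$$
satisfies $\E X_\tau\le C\La(\tau)^{-\be}D$. By \eqref{duh} and \eqref{hyp}, we have $N'(W_t(0))\le K'X_t$ almost surely. This proves the second estimate in \eqref{concl}.

\emph{Step 2: approximation by averages.} For $\tau\in(0,t]$ and $r>0$ we have, almost surely,
\begin{equation}\label{path}
N\big(W_\tau(0)-W_\tau(r)\big)\le Kr^\be X_\tau .
\end{equation}
To see this, write $Z=\zeta_\tau$ and expand $v(Z)-v((Z-r)_+)$ by \eqref{duh}. The contributions of $u_0$, and of $f(\si')$ for $\si'\le Z-r$, are bounded by the second inequality in \eqref{hyp}, used with $\min(r,Z)$ in place of $r$. For $\si'>Z-r$ we use the first inequality in \eqref{hyp} and $1\le K(r/(Z-\si'))^\be$.

For $\la>0$ let $p_\la:=\la\ell_\la$, extended by zero to $(-\infty,0]$. For bounded Borel $g:(-\infty,t]\to H$ put
$$R_\la g(\tau):=\int_0^\infty p_\la(r)g(\tau-r)\dd r .$$
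By \eqref{flow}, $\E\,W_\tau(r)=\E\,u(\tau-S_r)$. So \eqref{pot} gives $R_\la u(\tau)=\int_0^\infty\la\e^{-\la r}\,\E\,W_\tau(r)\dd r$, and \eqref{path} yields
\begin{equation}\label{jackson}
N\big(u(\tau)-R_\la u(\tau)\big)\le CK\big(\la\La(\tau)\big)^{-\be}D,\qquad\tau\in(0,t].
\end{equation}

\emph{Step 3: increments of the averages.} Put $\delta:=\La(h)/\La(t)$. By Lemma \ref{lem-phi}(b), $h/t\le\delta\le1$. If $h>t/4$, the first estimate in \eqref{concl} follows from \eqref{bdd}, so assume $h\le t/4$. Since $p_\la$ is non-increasing on $(0,\infty)$ and $p_\la\le\la\ell$,
$$\int_0^\infty|p_\la(r)-p_\la(r-h)|\dd r=2\int_0^hp_\la\le2\e\la\La(h).$$
By \eqref{pot} and \eqref{zeta1}, $\int_r^\infty p_\la\le2/(\la\La(r))$. Hence
$$\int_{t/2}^\infty|p_\la(r)-p_\la(r-h)|\dd r=\int_{t/2-h}^{t/2}p_\la\le h\,p_\la(t/4)\le\frac{8h}t\int_{t/8}^\infty p_\la\le\frac{128\,\delta}{\la\La(t)} .$$
Let $\la_j:=2^j/\La(t)$ for $j\ge0$, and write $\Delta_hg:=g(t)-g(t-h)$. The last two bounds give
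\begin{equation}\label{bern}
N(\Delta_hR_{\la_j}g)\le C\delta\Big(2^j\sup_{[t/2,t]}N(g)+2^{-j}\sup_{(-\infty,t]}N(g)\Big).
\end{equation}

\emph{Step 4: summation.} We conclude as in the proof of Bernstein's inverse theorem in approximation theory. Put $g_j:=u-R_{\la_j}u$. By \eqref{bdd}, \eqref{jackson} and $\La(t/2)\ge\La(t)/2$,
$$\sup_{(-\infty,t]}N(g_j)\le2\e D,\qquad\sup_{[t/2,t]}N(g_j)\le CK2^{-j\be}D .$$
The Laplace transform of $p_\la$ is $\la/(\la+\phi)$, so $R_{2\la}-R_\la=R_\la(I-R_{2\la})$. Choose the integer $J\ge0$ with $2^J\le1/\delta<2^{J+1}$. Then
$$u=R_{\la_0}u+\sum_{j=0}^{J-1}R_{\la_j}g_{j+1}+g_J .$$
Applying \eqref{bern} to all terms but the last, we obtain
$$N(\Delta_hu)\le CKD\Big(\delta+\delta\sum_{j=0}^{J-1}\big(2^{j(1-\be)}+2^{-j}\big)+2^{-J\be}\Big)\le CKD\,\delta^\be .$$
The constant is absolute because $\be\le1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-mod}}

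By Lemma \ref{lem-class}, Proposition \ref{prop-avg} applies with $\be=\theta/2$, $K=4C_a/c_a$ and
$$N=\|\cdot\|,\qquad N'(\psi)=\|\psi(\cdot+y)-\psi\|_{L^2(\R^d)},\qquad K'=K(|y|^2/c_a)^{\theta/2}.$$
This gives the stated estimate. The last claim follows from the characterization of $H^s(\R^d)$ by differences.

\subsection{Proof of Theorem \ref{thm-main}}

Uniqueness is Lemma \ref{lem-uniq}, and the claim that $p>1/\al_\mu$ implies $\ell\in L^{p'}(0,T)$ is Lemma \ref{lem-phi}(d).

\emph{Step 1: bounded sources.} Let $F\in L^\infty(0,T;H)$, and let $u$ be given by Proposition \ref{prop-rep}. Then $u$ is also the weak solution for the operator $A+\om$ and the source $\widetilde F:=F+\om u$. This source is bounded by \eqref{apriori}. The operator $A+\om$ satisfies \eqref{coer} with $m=1$, $c_a=c_0$ and $C_a=C_0+\om$. So Theorem \ref{thm-mod} shows that $u\in C((0,T];H)$. Together with Lemma \ref{lem-phi}(d), it gives $\gamma>0$ such that
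\begin{equation}\label{hold}
\|u(t)-u(t-h)\|\le Ch^\gamma\big(\|u_0\|+\|F\|_{L^\infty(0,T;H)}\big),\qquad t_0\le t-h<t\le T,
\end{equation}
with $C$ independent of $u_0$ and $F$.

To treat $t=0$, use \eqref{rep} for $A+\om$ and $\widetilde F$, together with \eqref{duh}, \eqref{cacc} and \eqref{zeta1}. For every $\vp\in V$ this gives
$$\|u(t)-u_0\|\le2\|u_0-\vp\|+C_a\big(\e\La(t)/c_a\big)^{1/2}\|\vp\|_V+\e\La(t)\|\widetilde F\|_{L^\infty(0,T;H)} .$$
Since $\La(0+)=0$ and $V$ is dense in $H$, we get $u(t)\to u_0$ as $t\to0$. Finally, \eqref{est-main} follows from \eqref{apriori} and $B\le\|\ell\|_{L^{p'}(0,T)}\|F\|_{L^p(0,T;H)}$.

\emph{Step 2: general sources.} Let $p<\infty$ and $F\in L^p(0,T;H)$. Put $F_R:=F\,\mathbf 1_{\{\|F\|\le R\}}$, and let $u_R$ be the solution with data $u_0$ and $F_R$. By \eqref{est-main} applied to differences, $u_R$ converges in $C([0,T];H)\cap L^2(0,T;V)$ as $R\to\infty$. The limit $u$ satisfies \eqref{weak}, \eqref{est-main} and $u(0)=u_0$.

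If $p>1/\al_\mu$, choose $p_0\in(1/\al_\mu,p)$. Then
$$\|F-F_R\|_{L^{p_0}(0,T;H)}\le R^{1-p/p_0}\|F\|_{L^p(0,T;H)}^{p/p_0}.$$
Apply \eqref{hold} to $u_R$, and \eqref{est-main} with exponent $p_0$ to $u-u_R$. For $R\ge1$ and $t_0\le t-h<t\le T$ we get
$$\|u(t)-u(t-h)\|\le C\big(Rh^\gamma+R^{1-p/p_0}\big),$$
where $C$ now depends on the data. For $h\le1$, the choice $R=h^{-\gamma p_0/p}$ shows that $u$ is H\"older continuous on $[t_0,T]$ with exponent $\gamma(1-p_0/p)$.

\emph{Step 3: necessity.} Let $\vp_1$ be a normalized Dirichlet eigenfunction of $-\Delta$, with eigenvalue $\la_1$. Take $F=f\vp_1$ with $f\in L^p(0,T)$. By assumption $z:=\langle u,\vp_1\rangle$ is bounded, and \eqref{volt} gives $\ell*f=z+\la_1\ell*z\in L^\infty(0,T)$. By the closed graph theorem, $\|\ell*f\|_{L^\infty}\le C\|f\|_{L^p}$. For bounded $f$ the function $\ell*f$ is continuous on $[0,T]$, so
$$\Big|\int_0^T\ell(T-\tau)f(\tau)\dd\tau\Big|\le C\|f\|_{L^p(0,T)} .$$
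Hence $\ell\in L^{p'}(0,T)$.

\section{Maximal regularity: proof of Theorem \ref{thm-max} and Corollary \ref{cor-max}}\label{sec-max}

\subsection{Proof of Theorem \ref{thm-max}}

Let $p<\infty$. The hypothesis, applied with the choice \eqref{choice}, gives for each path and each $t\in(0,T]$,
$$\int_0^{\zeta_t}N_1(W_t(\si))^p\dd\si\le K^p\int_0^{\zeta_t}N_2(F(t-S_\si))^p\dd\si .$$
Put $\eta(\tau):=\E\,N_1(W_\tau(0))^p$. Taking expectations and using \eqref{key}, we find
$$\ell*\eta\le K^p\,\ell*N_2(F)^p\quad\mbox{on }(0,T].$$
Convolve with the non-negative measure $k$ and evaluate at $T$. Since $k*\ell=1$, Tonelli's theorem gives $\int_0^T\eta\le K^p\int_0^TN_2(F)^p$. The claim follows because $N_1(u(\tau))^p\le\eta(\tau)$.

Let $p=\infty$. As $v$ is continuous in $H$ and $N_1$ is lower semicontinuous, the hypothesis gives, almost surely,
$$N_1(v(\zeta_t))\le\|N_1(v)\|_{L^\infty(0,\zeta_t)}\le K\|N_2(F)\|_{L^\infty(0,T)} .$$
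It remains to take expectations.

\subsection{Proof of Corollary \ref{cor-max}}

We check the hypothesis of Theorem \ref{thm-max}. The coefficients of $\A(\rho(\si))$ are measurable in $\si$ and obey the same bounds as those of $\A$. All constants below are therefore independent of $\rho$ and $Z$.

(a) We use the following case of the theorem of Dong and Kim \cite{DK11} on nondivergence equations in $C^{1,1}$ domains. Let the leading coefficients be measurable in time and uniformly Lipschitz in $x$, and the other coefficients bounded. Then, for $\la$ large and $g\in L^p(\Om\times(0,Z))$, the equation $v'+(\A(\rho)+\la)v=g$ with zero initial and boundary data has a unique solution in $W^{1,p}(0,Z;L^p)\cap L^p(0,Z;W^{2,p})$, and
$$\|v\|_{L^p(0,Z;W^{2,p})}\le C\|g\|_{L^p}.$$
The threshold for $\la$ and the constant $C$ depend only on $\Om$, $p$ and the bounds on the coefficients.

Now let $v$ solve \eqref{class} with $\psi=0$ and $f\in L^\infty(0,Z;H)\cap L^p(\Om\times(0,Z))$. The operators $U(\si,\si')$ are contractions in $L^1$ and in $L^\infty$, because the coefficients are real and $q\ge0$. They decay exponentially in $L^2$ by Poincar\'e's inequality, hence in $L^p$ by interpolation. So \eqref{duh} gives $\|v\|_{L^p}\le C\|f\|_{L^p}$.

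Take $g:=f+\la v$. The solution provided by the above theorem with exponent $\max(p,2)$ lies in the energy class, so it equals $v$. Thus the estimate with exponent $p$ applies to $v$, and $\|v\|_{L^p(0,Z;W^{2,p})}\le C\|f\|_{L^p}$. Theorem \ref{thm-max} yields the bound on $u$. The bound on $\D^{(\mu)}_tu=F-\A u$ follows.

(b) For $v'=\sum a_{ij}(\si)\pa_{x_i}\pa_{x_j}v+f$ with $v(0)=0$, and $a$ measurable and satisfying \eqref{real}, Krylov proved
$$\|N(\nabla^2v)\|_{L^p(0,Z)}\le C\|N(f)\|_{L^p(0,Z)},$$
with $C$ depending only on $d,c_a,C_a,p$ and on $r$ or $\gamma$. See \cite{Kr1} for the Lebesgue norm and \cite{Kr2} for the H\"older seminorm. The estimate applies to energy solutions, by mollification in $x$ and lower semicontinuity. Theorem \ref{thm-max} concludes the proof.

\section{Pointwise estimates: proof of Theorem \ref{thm-pt}}\label{sec-pt}

Both operators in the statement satisfy \eqref{gard}. For every time change, the matrix $a(x,\rho(\si))$ is measurable and satisfies \eqref{real}. All constants in this section depend only on $d$, $c_a$ and $C_a$.

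(a) Let $v$ solve \eqref{class} with $f=0$ and $\psi\in H\cap L^\infty$. The maximum principle gives $\|v(\si)\|_{L^\infty}\le\|\psi\|_{L^\infty}$. Moreover, there are $\be\in(0,1/2]$ and $K\ge1$ such that
\begin{equation}\label{nash}
\|v(\cdot+y,\si)-v(\cdot,\si-r)\|_{L^\infty}\le K\Big(\frac{|y|^2+r}\si\Big)^\be\|\psi\|_{L^\infty},\qquad0\le r\le\si .
\end{equation}
For $|y|^2+r\le\si/4$ this is the interior H\"older estimate in the cylinders $B_{\sqrt\si}(x)\times(0,\si]$. It is due to Nash \cite{N} in divergence form, and to Krylov and Safonov \cite{KS} in nondivergence form. For $|y|^2+r>\si/4$ it follows from the maximum principle.

In the nondivergence case, these two facts are first applied to the smooth solutions obtained by mollifying $a(x,\rho(\si))$ and $\psi$. Since $\nabla_xa$ is bounded, the energy estimate shows that these solutions converge to $v$ in $C([0,Z];H)$. The bounds pass to the limit by lower semicontinuity.

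By \eqref{nash}, Proposition \ref{prop-avg} applies with
$$N=\|\cdot\|_{L^\infty},\qquad N'(\psi)=\|\psi(\cdot+y)-\psi\|_{L^\infty},\qquad K'=K|y|^{2\be}.$$
Adding the two estimates in \eqref{concl} gives (a).

(b) Aronson's two-sided Gaussian bounds \cite{Ar} hold for all times in the absence of lower order terms. They give $C\ge1$ such that, for $\psi\ge0$ and $\si>\si'$,
\begin{equation}\label{aron}
C^{-1}\e^{(\si-\si')\Delta/C}\psi\le U(\si,\si')\psi\le C\,\e^{C(\si-\si')\Delta}\psi .
\end{equation}
Insert this in \eqref{duh} with the choice \eqref{choice}, and take expectations. The quantities $\zeta_t$ and $F\circ\rho$ do not depend on the operator. So, by \eqref{rep}, the outer terms average to $C^{-1}u^{1/C}(t)$ and $Cu^C(t)$.

(c) By \eqref{aron} and the energy inequality,
$$\|U(\si,0)u_0\|\le C\min(1,\si^{-d/4})\big(\|u_0\|_{L^1}+\|u_0\|\big).$$
Then \eqref{rep} and \eqref{zeta2} give
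$$\|u(t)\|\le\frac{C}{\La(t)}\Big(\int_0^{\La(t)/2}\min(1,\si^{-d/4})\dd\si\Big)\big(\|u_0\|_{L^1}+\|u_0\|\big).$$
The integral is at most $C\La(t)^{1-d/4}$ if $d<4$, at most $C\log(2+\La(t))$ if $d=4$, and at most $C$ if $d>4$. This completes the proof.

\end{document}
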